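\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ld}{\mathbb L^d}
\newcommand{\Ls}{\mathbb L^d_{\boxtimes}}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the analyticity of the percolation density $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgakopoulos and Panagiotis that the density $\theta$ of Bernoulli bond percolation on $\Z^d$, $d\geq 2$, is analytic on $(p_c,1]$. In place of their inclusion-exclusion expansion, we use an exploration along a coordinate axis to approximate $\theta$ exponentially well by polynomials.
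\end{abstract}

\section{Introduction}

The belief that percolation has no singularity other than $p_c$ is older than most of the rigorous theory: it was the hypothesis from which Sykes \& Essam \cite{SykesEssam} predicted the threshold of the square lattice. Below $p_c$, Kesten \cite{Ke81} confirmed it for the mean cluster size and for the number of clusters per vertex. He asked whether, above $p_c$, the probability $\theta(p)$ that the cluster $C_o$ of the origin is infinite is analytic too. His method sums over all finite clusters and needs an exponential tail for their size, which is not available for $p_c<p<1$ \cite{AiDeSo}. For a long time $\theta$ was only known to be infinitely differentiable in this range (see \cite[\S 8.7]{Grimmett}), and analytic near $1$ \cite{BrPrSa}.

Kesten's question was settled by Georgakopoulos \& Panagiotis, first for $d=2$ \cite{GP} and then in all dimensions \cite{PG}. Building on the renormalisation of Kesten \& Zhang \cite{KeZha}, they surround a finite cluster by a \defi{separating component} of bad boxes. They prove, by rerouting open paths, that the occurrence of such a component conversely forces $C_o$ to be finite. Several components may occur at once, so $1-\theta$ is expanded by inclusion-exclusion over families of them, and the terms are then estimated for complex $p$. Martineau \& Panagiotis \cite{MaPa} extended the theorem to transitive graphs of polynomial growth, and D'Alimonte \& Gassmann \cite{DAGa} to the FK-Ising model; both retain the inclusion-exclusion expansion. Other methods apply to non-amenable graphs \cite{HeHu} and to level sets of the Gaussian free field \cite{PaSe}.

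\medskip
The proof in this paper does not look for an exact formula. By a classical theorem of Bernstein, $\theta$ is analytic on an interval if it can be approximated there, with error $O(2^{-n})$, by polynomials of degree $O(n)$. It is therefore enough to decide whether $C_o$ is finite, with an exponentially small probability of error, after inspecting $O(n)$ edges. Inspecting a whole ball of radius $n$ costs too much. Instead, we divide the lattice into large cells, and explore the first $n$ cells along an axis together with the components of bad cells attached to them. We declare $C_o$ finite if the explored cells contain a cut of closed edges around the origin.

Such a declaration is obviously correct, so no converse has to be proved. What we need to know is that a finite cluster is always surrounded by a closed cut lying in a connected set of bad cells (Lemma~\ref{cut}). We get this cut by adding to $C_o$ every cluster that is confined to the cells visited by $C_o$. A connected set surrounding the origin either meets our segment of the axis or is large, and so one Peierls estimate bounds both the cost of the exploration and the probability of error (Lemmas~\ref{sandwich} and~\ref{peierls}). There is no rerouting of paths, no inclusion-exclusion, and no estimate of probabilities at complex parameters.

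\medskip
Several ingredients are borrowed. The fact that a finite supercritical cluster is enclosed by bad boxes goes back to \cite{KeZha}, and was developed by Pete \cite{Pete}. Closed cuts in and next to the bad boxes appear in \cite[Lemma~3.4]{PG}, which is the closest precursor of Lemma~\ref{cut}. A segment of boxes with the bad components attached to it was used by Antal \& Pisztora \cite{AnPi} to bound chemical distances. Our contribution is the direct construction of the cut, and the combination of this exploration with Bernstein's theorem. The only result that we use without proof is the textbook Theorem~\ref{local}, which is also the probabilistic input of \cite{PG}. We treat $\theta$ only, and not the further observables studied in \cite{PG}.

\section{Preliminaries}

\subsection{Graph theory}

Throughout, $d\geq 2$. Let $\Ld$ be the nearest-neighbour graph on $\Z^d$, with origin $o$, and let $e_1=(1,0,\ldots,0)$. Distances and diameters refer to the norm $\lVert\cdot\rVert_\infty$. We identify a cube in $\R^d$ with the subgraph of $\Ld$ induced by its lattice points.

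For $W\subset\Z^d$, let $\partial^E W$ be the set of edges with exactly one endvertex in $W$. A set $\Pi$ of edges is an \defi{edge cut} of $o$ if the component of $o$ in $\Ld-\Pi$ is finite. A \defi{plaquette} is a cycle of length $4$ in $\Ld$. A set of edges is \defi{plaquette-connected} if it is connected when two edges on a common plaquette are regarded as adjacent. The following lemma is well known; we recall the parity argument of \cite{BaBe,Timar}.

\begin{lemma}\label{timar}
If $W\subset\Z^d$ is finite and contains $o$, then $\partial^E W$ contains a plaquette-connected edge cut of $o$.
\end{lemma}
\begin{proof}
Let $\Pi_1,\ldots,\Pi_k$ be the maximal plaquette-connected subsets of $\partial^E W$. A plaquette has an even number of edges in $\partial^E W$, and they all belong to the same $\Pi_i$. Since the plaquettes generate the cycle space of $\Ld$ modulo $2$, every closed walk traverses each $\Pi_i$ an even number of times.

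Take a cube $\Lambda$ containing $W$ and $\partial^E W$, and a path from $o$ to the complement of $\Lambda$. It traverses $\partial^E W$, and hence some $\Pi_i$, an odd number of times. The complement of $\Lambda$ is connected, so every path from $o$ to it traverses this same $\Pi_i$ an odd number of times. Thus $\Pi_i$ is an edge cut of $o$.
\end{proof}

\subsection{Percolation}

Under $\Pr_p$, the edges of $\Ld$ are independently \defi{open} with probability $p$ and \defi{closed} otherwise. The \defi{cluster} $C_v$ of a vertex $v$ is its component in the open subgraph. We set $\theta(p):=\Pr_p(|C_o|=\infty)$ and $p_c:=\sup\{p:\theta(p)=0\}$. Note that if an event is determined by a fixed set of $k$ edges, then its probability is a polynomial in $p$ of degree at most $k$.

We need the standard description of a large supercritical box; see \cite[Theorem~7.61 and Lemma~7.104]{Grimmett}. For $d\geq3$ it is a consequence of the Grimmett--Marstrand theorem \cite{GriMar}, and for $d=2$ of planar duality (see also \cite{CoMe}).

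\begin{theorem}[\cite{Grimmett}]\label{local}
Let $p\in(p_c,1]$ and $\alpha>0$. With $\Pr_p$-probability tending to $1$ as $n\to\infty$, the open subgraph of $[-n,n]^d$ has a component that meets all $2d$ faces of this cube, and all its other components have diameter less than $\alpha n$.
\end{theorem}

\subsection{Analyticity}

A function is \defi{analytic} on an interval if, near each point of the interval, it agrees with a function holomorphic in a complex neighbourhood of that point. We use the following criterion, and include its classical proof.

\begin{theorem}[Bernstein \cite{Bernstein}]\label{bernstein}
Let $J$ be a compact interval of positive length and $f:J\to\R$. Suppose that there are positive integers $K,M$ and polynomials $f_1,f_2,\ldots$ such that, for every $n\geq1$,
$$\deg f_n\leq Kn \qquad\text{and}\qquad \sup_J|f-f_n|\leq M2^{-n}.$$
Then $f$ extends holomorphically to an open subset of $\C$ containing $J$.
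\end{theorem}
\begin{proof}
We may assume that $J=[-1,1]$. Put $g_n:=f_{n+1}-f_n$. The function
$$w\mapsto w^{K(n+1)}\,g_n\Big(\frac{w+w^{-1}}{2}\Big)$$
is a polynomial. Its modulus is at most $2M2^{-n}$ on the unit circle, and hence on the unit disk. Fix $r\in(0,1)$ with $2r^K>1$. The points $(w+w^{-1})/2$ with $r<|w|\leq1$ form the interior $\mathcal E\supset J$ of an ellipse, on which we obtain $|g_n|\leq 2Mr^{-K}(2r^K)^{-n}$. So $f_1+\sum_n g_n$ converges uniformly on $\mathcal E$. The sum is holomorphic and equals $f$ on $J$.
\end{proof}

\section{Analyticity of $\theta$}

This section contains the proof of the following theorem of \cite{GP,PG}.

\begin{theorem}\label{main}
For every $d\geq2$, the function $\theta$ is analytic on $(p_c,1]$.
\end{theorem}

\subsection{Setting up the renormalisation}

Let $\Ls$ be the graph on a second copy of $\Z^d$ in which two points are adjacent when they are at distance $1$, diagonals included. We call its vertices \defi{sites}, and connectedness of sets of sites always refers to $\Ls$. Given an even integer $N>0$, the \defi{cell} and the \defi{box} of a site $x$ are
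$$Q(x):=Nx+[0,N]^d \qquad\text{and}\qquad B(x):=Nx+[-2N,3N]^d.$$
Thus $B(x)$ is a union of $5^d$ cells. Every plaquette lies in some cell, and two cells intersect exactly when their sites are equal or adjacent.

Call an open path \defi{long} if its diameter is at least $N$. Let $G(x)$ be the event that
\begin{enumerate}[(i)]
\item each of the $5^d$ cells of $B(x)$ contains a long path, and
\item any two long paths in $B(x)$ are joined by an open path in $B(x)$.
\end{enumerate}
This event is determined by the edges of $B(x)$, and its probability does not depend on $x$. Applying Theorem~\ref{local} to each of the cells, and with $\alpha=2/5$ to the box, we get
\begin{equation}\label{good}
\lim_{N\to\infty}\Pr_p(G(x))=1\qquad\text{for every } p\in(p_c,1].
\end{equation}
A site $x$ is \defi{good} if $G(x)$ occurs and $o\notin B(x)$, and \defi{bad} otherwise. Counting the sites near the origin as bad spares us a separate treatment of small clusters.

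The next two subsections are deterministic: they apply to every $N$ and every configuration.

\subsection{Closed cuts in bad cells}

Say that a set $A$ of sites \defi{traps} $o$ if there is an edge cut of $o$ each of whose edges is closed and lies in a cell $Q(x)$ with $x\in A$. If some set traps $o$, then clearly $C_o$ is finite. In the other direction we have:

\begin{lemma}\label{cut}
If $C_o$ is finite, then $o$ is trapped by a finite connected set $\Gamma$ of bad sites, which contains $me_1$ for some integer $0\leq m<|\Gamma|$.
\end{lemma}
\begin{proof}
Let $U$ be the union of the cells that meet $C_o$, and let
$$W:=\{v\in\Z^d: C_v\subset U\}.$$
This is a finite union of clusters, one of which is $C_o$. In particular, all edges of $\partial^E W$ are closed. We claim that
\begin{equation}\label{claim}
\text{if $Q(x)$ contains an edge of $\partial^E W$, then $x$ is bad.}
\end{equation}
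Suppose that $x$ is good and that $Q(x)$ contains an edge $uv$ with $u\in W$ and $v\notin W$. Since $u\in U$, the cluster $C_o$ meets a cell that intersects $Q(x)$. Such a cell is at distance at least $N$ from the faces of $B(x)$, and $o\notin B(x)$, so $C_o$ contains a long path in $B(x)$. By (i) and (ii), $C_o$ meets every cell of $B(x)$, and therefore $B(x)\subset U$. As $v\notin W$, the cluster $C_v$ must then leave $B(x)$, so it too contains a long path in $B(x)$. Now (ii) gives $C_v=C_o\subset W$, a contradiction. This proves \eqref{claim}.

By Lemma~\ref{timar}, there is a plaquette-connected edge cut $\Pi\subset\partial^E W$ of $o$. Let $\Gamma$ be the set of sites whose cells contain an edge of $\Pi$. It is finite, it traps $o$, and its sites are bad by \eqref{claim}. It is connected, because adjacent edges of $\Pi$ lie in a common cell, and cells that share an edge have equal or adjacent sites. Finally, $\Pi$ has an edge on each half of the first coordinate axis. Hence $\Gamma$ contains sites $me_1$ and $m'e_1$ with $m'<0\leq m$, and its connectedness gives $|\Gamma|>m$.
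\end{proof}

\subsection{Exploring along an axis}

For $n\geq1$, let $I_n$ be the set of the $n$ sites $0,e_1,\ldots,(n-1)e_1$. Let $S_n$ be the component containing $I_n$ in the subgraph of $\Ls$ induced by $I_n$ and the bad sites. Our approximation to the event that $C_o$ is finite is
$$E_n:=\{|S_n|<2n \text{ and $S_n$ traps $o$}\}.$$
To control the error, call a finite connected set of sites \defi{heavy} if it contains the site $0$ and at least half of its elements are bad. Let $H_n$ be the event that there is a heavy set with more than $n$ elements.

\begin{lemma}\label{sandwich}
For every $n\geq 1$ we have $E_n\subset\{|C_o|<\infty\}\subset E_n\cup H_n$.
\end{lemma}
\begin{proof}
The first inclusion is clear. For the second, suppose that $C_o$ is finite and that $H_n$ does not occur.

If $S_n$ had at least $2n$ elements, then by adding them to $I_n$ one at a time we could form a connected set of $2n$ sites, with the $n$ added sites bad. This set would be heavy, so $|S_n|<2n$.

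Now take $\Gamma$ and $m$ from Lemma~\ref{cut}. If $m\geq n$, then $\Gamma\cup I_m$ is connected, contains $0$, and has at least $|\Gamma|>m\geq n$ elements. At least $|\Gamma|$ of them are bad and at most $m$ are good, so it is heavy, which is again impossible. Hence $m<n$, and $\Gamma$ meets $I_n$. It follows that $\Gamma\subset S_n$, and so $S_n$ traps $o$.
\end{proof}

\subsection{Approximating $\theta$ by polynomials}

It remains to bound the degree of $\Pr_q(E_n)$ and the probability of $H_n$.

\begin{lemma}\label{degree}
There is an integer $K=K(d,N)$ such that, for every $n\geq 1$, the function $q\mapsto\Pr_q(E_n)$ is a polynomial of degree at most $Kn$.
\end{lemma}
\begin{proof}
We have
$$\Pr_q(E_n)=\sum_A\Pr_q(S_n=A \text{ and $A$ traps $o$}),$$
where $A$ ranges over the finitely many connected sets containing $I_n$ with $|A|<2n$. The event $\{S_n=A\}$ says that the sites of $A\setminus I_n$ are bad, and that the neighbours of $A$ outside $A$ are good. Whether $A$ traps $o$ depends only on the cells of $A$. So the event in each summand is determined by the edges of at most $3^d\cdot 2n$ boxes, and a box has at most $d(5N+1)^d$ edges.
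\end{proof}

Put $s:=2\cdot6^d$ and $\eps:=(4\cdot9^d)^{-s}$. These constants do not depend on $N$.

\begin{lemma}\label{peierls}
If $\Pr_q(G(0))\geq1-\eps$, then $\Pr_q(H_n)\leq \eps^{-1}2^{-n}$ for every $n\geq1$.
\end{lemma}
\begin{proof}
Fix a set $D$ of at least $k/2$ sites. At least $k/s$ of them are congruent to each other modulo $6\Z^d$. Their boxes are pairwise disjoint, so at most one contains $o$, and the corresponding events $G(x)$ are independent. Hence all sites of $D$ are bad with probability at most $\eps^{k/s-1}$.

There are at most $9^{dk}$ connected sets of $k$ sites containing $0$, because each is the range of a walk from $0$ of length $2(k-1)$ around a spanning tree, and $\Ls$ has degree less than $3^d$. Each such set has $2^k$ subsets. The union bound gives
\[
\Pr_q(H_n)\leq\sum_{k>n}9^{dk}\,2^k\,\eps^{k/s-1}=\eps^{-1}\sum_{k>n}2^{-k}=\eps^{-1}2^{-n}.\qedhere
\]
\end{proof}

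\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\in(p_c,1]$. By \eqref{good}, we can choose $N$ with $\Pr_p(G(0))>1-\eps$. This probability is a polynomial in the parameter, so there is $\delta>0$ such that $\Pr_q(G(0))\geq1-\eps$ for all $q$ in $J:=[p-\delta,p+\delta]\cap[0,1]$. Lemmas~\ref{sandwich} and~\ref{peierls} give
$$0\leq 1-\theta(q)-\Pr_q(E_n)\leq\eps^{-1}2^{-n}\qquad\text{for all $q\in J$ and $n\geq1$.}$$
By Lemma~\ref{degree}, $\Pr_q(E_n)$ is a polynomial in $q$ of degree at most $Kn$. Theorem~\ref{bernstein} now extends $1-\theta$ holomorphically from $J$ to an open subset of $\C$ containing $J$. Thus $\theta$ is analytic at $p$, also when $p=1$.
\end{proof}

\end{document}
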